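# Small free sets and Banach spaces of density $\aleph_n$ without $c_0$, $\ell_1$ or reflexive subspaces

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 James's alternative in large spaces**

[We state the problem and the answer. For every $n<\omega$ there is, in ZFC, a weakly compactly generated Banach space of density $\aleph_n$ containing neither $c_0$, nor $\ell_1$, nor a reflexive subspace.]

**§2 A bound on free sets implies that averages of embeddings are small**

[On $\omega_n$ there is a set mapping with no free set of size $n+2$. We deduce that signed averages of its finite embeddings have small norm as operators on $\ell_2$.]

**§3 A norm which is a fixed point**

[We force certain coded sums to be bounded. The requirements refer to the norm being defined, but they do so monotonically.]

**§4 No block subspace is reflexive**

[Using §2 we find coded sums in every block subspace.]

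**§5 The space, and the bound $\aleph_\omega$**

[We pass to a diagonal subspace and finish the proof. Relative to large cardinals, no density from $\aleph_\omega$ on can be reached in ZFC.]

## §1 James's alternative in large spaces

Banach spaces are real, and subspaces are closed and infinite dimensional. By James [Ja], a space with an unconditional basic sequence contains $c_0$, $\ell_1$ or a reflexive subspace. Gowers [Go] constructed a separable space containing none of these. By Ketonen [Ke], no such space has density at least the first $\omega$-Erdős cardinal.

So we ask how large a counterexample to James's alternative can be, provably in ZFC, and whether a nonseparable one can be weakly compactly generated (WCG). These are the density questions of Dodos, Lopez-Abad and Todorcevic [DLT], with the weaker conclusion of James in place of an unconditional sequence.

**1.1 Theorem.** *For every $n<\omega$ there is a Banach space $X$ of density $\aleph_n$ such that:*

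- *(a) some bounded operator from $\ell_2(\omega_n)$ to $X$ has dense range (so $X$ is WCG), and $X$ is an Asplund space;*
- *(b) no subspace of $X$ is reflexive;*
- *(c) $X$ contains no isomorphic copy of $c_0$ or of $\ell_1$.*

**1.2 Remark.** 1) Nonseparable counterexamples which are duals of separable spaces come from [AAT]. They have density at most $2^{\aleph_0}$ and are not WCG. See also the space of density $\aleph_1$ described in [Ar]. We know of no earlier counterexample which is nonseparable and WCG, or which in some model has density above the continuum.

2) The closest results on unconditional sequences are a reflexive space of density $\aleph_1$ without any [ALT], and weakly null sequences of length $\omega_n$ without unconditional subsequences [LT]. The space in [LT] is $c_0$-saturated. So both satisfy James's alternative in every subspace.

3) Coding by weights is from [MR] and [GM]. Coding the isomorphism type of a finite set, instead of the set, is from [ALT]. Constraining the norming averages goes back to [OS], and its use for excluding reflexive subspaces is due to [AM]. The diagonal of §5 follows [DFJP] and [AF]. The main new step is 2.7.

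## §2 A bound on free sets implies that averages of embeddings are small

**2.1 Notation.** Fix $n<\omega$, and let $\kappa=\omega_n$ and $r=n+1$.

**2.2 Fact.** 1) (Kuratowski [Ku]) There is $f:[\kappa]^r\to[\kappa]^{<\aleph_0}$ such that every $u\in[\kappa]^{r+1}$ has an element $a$ with $a\in f(u\setminus\{a\})$.

2) (Erdős and Hajnal [EH]) There is $\mathbf c:[\kappa]^r\to\omega$ such that $\mathbf c\{a_0,\dots,a_{r-1}\}\ne\mathbf c\{a_1,\dots,a_r\}$ whenever $a_0<\dots<a_r$.

*Proof.* 1) For $n=0$ let $f\{a\}=\{b:b<a\}$. Given $f$ on $\omega_n$, choose injections $e_\beta:\beta\to\omega_n$ for $\beta<\omega_{n+1}$. Send $t\cup\{\beta\}$, where $\max t<\beta$, to $e_\beta^{-1}[f(e_\beta[t])]$.

2) Suppose $\mathbf c$ has this property for $k$-tuples and takes values in ${}^\lambda2$. Colour $a_0<\dots<a_k$ by $(\xi,\mathbf c\{a_0,\dots,a_{k-1}\}(\xi))$, where $\xi$ is the first place at which $\mathbf c\{a_0,\dots,a_{k-1}\}$ and $\mathbf c\{a_1,\dots,a_k\}$ differ. This has the property for $(k+1)$-tuples and uses $\lambda$ colours. Start from an injection of $\kappa$ into $\beth_n$ and do this $n$ times. $\square_{2.2}$

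**2.3 Definition.** Fix $f,\mathbf c$ as in 2.2.

1) For $A\subseteq\kappa$ let $A^+=A\cup\bigcup\{f(t):t\in[A]^r\}$. Let $A^{(k)}$ be the $k$-th iterate of this operation, and let $\bar A=A^{(2r)}$. These sets are finite if $A$ is.

2) An *embedding* of a finite $F\subseteq\kappa$ is a strictly increasing $\pi:F\to\kappa$ such that for all $t\in[F]^r$:

- (a) $\mathbf c(\pi[t])=\mathbf c(t)$ and $|f(\pi[t])|=|f(t)|$;
- (b) for $a\in F$ and $i<\omega$, $a$ is the $i$-th element of $f(t)$ iff $\pi(a)$ is the $i$-th element of $f(\pi[t])$.

Restrictions, inverses and compositions of embeddings are embeddings. Finite sets fall into countably many isomorphism types. We identify $\pi$ with its graph, and also with the linear map sending the unit vector at $a$ to the unit vector at $\pi(a)$.

**2.4 Observation.** 1) If $\pi$ is an embedding and $A^{(k)}\subseteq\operatorname{Dom}\pi$, then $\pi[A^{(k)}]=\pi[A]^{(k)}$.

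2) Let $B\subseteq\kappa$, and let $b,b_1,\dots,b_L$ be independent with the same finitely supported distribution on $\kappa$. Then the probability that $b\in B\setminus(B\cap\{b_1,\dots,b_L\})^+$ is at most $r/(L+1)$.

*Proof.* 1) Immediate by induction on $k$.

2) Consider the positions, among the $L+1$, whose entry is in $B$ but not in the ${}^+$ of the set of other entries from $B$. Their entries are distinct, so by 2.2(1) there are at most $r$ such positions. Now use symmetry. $\square_{2.4}$

**2.5 Claim.** *For every $\gamma\in(0,1)$ there is $d<\omega$ for which the following is impossible:*

- *(a) $F\subseteq\kappa$ is finite, $\mu$ is a probability on $F$, and $\nu$ is a finitely supported probability on $\kappa$;*
- *(b) for $q<d$, $\pi_q$ is an embedding of $\bar F$, $A_q\subseteq F$, and $\mu(A_q)\ge\gamma$;*
- *(c) $\gamma\mu(a)\le\nu(\pi_q(a))\le\mu(a)/\gamma$ for $a\in A_q$;*
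- *(d) the graphs $\pi_q{\restriction}A_q$ are pairwise disjoint.*

*Proof.* Choose integers $L_0,\dots,L_{2r}$ with $(1-\gamma)^{L_0}\le1/4$ and $L_{l+1}\ge8r^2L_l/\gamma$. Choose $d>2^{1+\sum_lL_l}$, and assume (a)–(d).

Independently draw samples $Z_0,\dots,Z_{2r}$, where $Z_l$ consists of $L_l$ independent points, with distribution $\mu$ for even $l$ and $\nu$ for odd $l$. Let $B_{q,l}$ be $A_q$ for even $l$ and $\pi_q[A_q]$ for odd $l$. Call $q$ *lucky* if $Z_0\cap A_q\neq\emptyset$ and, for each $l<2r$,

$(*)_l$ the set $Z_l\cap B_{q,l}$ is mapped into $(Z_{l+1}\cap B_{q,l+1})^+$, by $\pi_q$ if $l$ is even and by $\pi_q^{-1}$ if $l$ is odd.

By (c) and 2.4(2), $(*)_l$ fails with probability at most $L_lr/(\gamma L_{l+1})\le1/(8r)$. So each $q$ is lucky with probability at least $1/2$. Fix an outcome with at least $d/2$ lucky indices.

By the choice of $d$ there are lucky $q\ne q'$ with $Z_l\cap B_{q,l}=Z_l\cap B_{q',l}$ for all $l$. Write $\pi,\pi'$ for $\pi_q,\pi_{q'}$. Write $U_l$ for the common set at stage $2l$ and $V_l$ for the one at stage $2l+1$. For $l<r$ we have $\pi[U_l]\subseteq V_l^+$ and $V_l\subseteq\pi'[U_{l+1}^+]$. Hence, by 2.4(1),
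$$\pi[U_l^{(2l)}]\subseteq V_l^{(2l+1)}\subseteq\pi'[U_{l+1}^{(2l+2)}].$$
Starting from any $a_0\in U_0$ we therefore find $a_l\in U_l^{(2l)}\subseteq\bar F$ for $l\le r$, with $\pi(a_l)=\pi'(a_{l+1})$ for $l<r$.

As $a_0\in A_q\cap A_{q'}$, clause (d) gives $a_1\ne a_0$. Both maps are increasing, so $a_0,\dots,a_r$ is strictly monotone. But $\pi\{a_0,\dots,a_{r-1}\}=\pi'\{a_1,\dots,a_r\}$, and both maps preserve $\mathbf c$. This contradicts 2.2(2). $\square_{2.5}$

**2.6 Claim.** *For every $\delta\in(0,1)$ there is $d<\omega$ with the following property. If $F\subseteq\kappa$ is finite, and $x\in\ell_2(F)$ and $g\in\ell_2(\kappa)$ are finitely supported unit vectors, then for some finite $R\subseteq F\times\kappa$:*

- *(a) $\sum_{(a,b)\in R}|x_ag_b|\le d$;*
- *(b) $\sum\{|x_ag_{\pi(a)}|:a\in F,\ (a,\pi(a))\notin R\}\le\delta$ for every embedding $\pi$ of $\bar F$.*

*Proof.* Let $\gamma=\delta^2/9$, take $d$ from 2.5, and put $\mu(a)=x_a^2$ and $\nu(b)=g_b^2$. Choose pairs $(\pi_q,A_q)$ satisfying 2.5(b)–(d) for as long as possible. We stop after fewer than $d$ steps. Let $R$ be the union of the graphs $\pi_q{\restriction}A_q$. Then (a) holds by Cauchy–Schwarz.

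Given $\pi$, let $A$ be the set of $a\in F$ such that $(a,\pi(a))\notin R$ and $\gamma\mu(a)\le\nu(\pi(a))\le\mu(a)/\gamma$. By maximality $\mu(A)<\gamma$, so $A$ contributes at most $\sqrt\gamma$ to the sum in (b). Every other term is at most $\sqrt\gamma\,(\mu(a)+\nu(\pi(a)))$. So the sum is at most $3\sqrt\gamma=\delta$. $\square_{2.6}$

**2.7 Theorem.** *For every $\delta>0$ there is $t\ge1$ with the following property. Let $F\subseteq\kappa$ be finite. For each $\varepsilon\in\{\pm1\}^t$ let $\pi_\varepsilon$ be an embedding of $\bar F$, and let $\eta_\varepsilon=\pm1$. Put*
$$M_i=2^{-t}\sum_\varepsilon\eta_\varepsilon\varepsilon_i\,\pi_\varepsilon\ :\ \ell_2(F)\to\ell_2(\kappa)\qquad(1\le i\le t).$$
*Then $\frac1t\sum_i\|M_i\|\le\delta$.*

*Proof.* Below, $\pi$ ranges over the embeddings of $\bar F$, and $\mathbb E$ is the average over $\varepsilon$. First, for any $p_1,\dots,p_t\in F\times\kappa$,

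$(*)$ $\quad\mathbb E\sup_\pi\big|\sum_i\varepsilon_i1_\pi(p_i)\big|\le K_t:=\sqrt{2t\log(2(t+1)^r)}$.

[Why? Suppose $r+1$ distinct pairs $(a_0,b_0),\dots,(a_r,b_r)$ lie in one embedding. By 2.2(1) we may assume that $a_0$ is, say, the $m$-th element of $f\{a_1,\dots,a_r\}$. Every $\pi$ containing the last $r$ pairs sends $a_0$ to the $m$-th element of $f\{b_1,\dots,b_r\}$, which is $b_0$. So the graphs shatter no set of $r+1$ pairs.

By the Sauer–Shelah lemma ([Sa], [Sh]) there are at most $(t+1)^r$ vectors $\langle1_\pi(p_i):1\le i\le t\rangle$. Finally, for $H\subseteq\{0,1\}^t$ we have the usual subgaussian bound $\mathbb E\max_{h\in H}|\sum_i\varepsilon_ih_i|\le\sqrt{2t\log(2|H|)}$.]

We may assume $\delta<1$. Take $d$ from 2.6 for $\delta/2$, and take $t$ with $dK_t/t\le\delta/2$. Choose finitely supported unit vectors $x_i,g_i$ with $\langle M_ix_i,g_i\rangle=\|M_i\|$.

By 2.6, the function $\pi\mapsto\langle\pi x_i,g_i\rangle$ is uniformly within $\delta/2$ of a convex combination of functions $\pi\mapsto\pm d\,1_\pi(p)$. The left side of $(*)$ is a convex function of each of the $t$ functions occurring in it, and it does not depend on their signs. Hence
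$$\sum_i\|M_i\|=\mathbb E\Big[\eta_\varepsilon\sum_i\varepsilon_i\langle\pi_\varepsilon x_i,g_i\rangle\Big]\le t\delta/2+dK_t\le t\delta.$$
$\square_{2.7}$

## §3 A norm which is a fixed point

**3.1 Notation.** 1) Let $m_1=4$, $N_j=m_j^{j+1}$ and $m_{j+1}=4N_j$. So $N_j\ge m_j\ge4j$, $\ \sum_{i\ge j}1/m_i\le2/m_j$, and $2/m_{j+1}\le1/N_j$. We read $1/\omega$ as $0$.

2) $V$ is the space of finitely supported real functions on $\omega\times\kappa$. We view $x\in V$ as a sequence $\langle x(k):k<\omega\rangle$ of functions on $\kappa$. It *lives on* $F$ if every $x(k)$ is supported in $F$.

For $x\neq0$, $\min x$ and $\max x$ are the first and last $k$ with $x(k)\ne0$, and $\operatorname{ran}x=[\min x,\max x]$. We write $x<y$ if $\max x<\min y$. A *block sequence* is a sequence $x_0<x_1<\dots$ in $V$. The letter $E$ denotes an interval of $\omega$, and also the corresponding projection of $V$.

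3) For finitely supported $u:\kappa\to\mathbb R$ and $k<\omega$ let
$$\|u\|_{(k)}=\inf\{2^{-k}\|v\|_{\ell_2}+2^k\|w\|_{\ell_4}:u=v+w\}.$$
We may take $v,w$ supported where $u$ is. Note that $2^{-k}\|u\|_{\ell_4}\le\|u\|_{(k)}\le2^k\|u\|_{\ell_4}$.

4) Let $F\subseteq\kappa$ be finite and $\ell\ge1$ be real. An *$(F,\ell)$-operator* is a finite sum $S=\sum_ec_e\pi_e$ of multiples of embeddings of $F$ such that:

- $\sum_e|c_e|\le\ell$;
- $S$ has norm at most $1$ from $\ell_2(F)$ to $\ell_2(\kappa)$, and from $\ell_4(F)$ to $\ell_4(\kappa)$.

It acts on vectors living on $F$ by $(Sx)(k)=S(x(k))$. So it commutes with every $E$, and it does not increase any $\|\cdot\|_{(k)}$.

Its restriction to $F'\subseteq F$ is an $(F',\ell)$-operator. If $S'$ is an $(F'',\ell')$-operator and $F''$ includes all the sets $\pi_e[F]$, then $S'S$ is an $(F,\ell\ell')$-operator.

**3.2 Definition.** 1) A seminorm $p$ on $V$ is *bimonotone* if $p(Ex)\le p(x)$ always. It is *$s$-stable* if for all $x\in V$ and $\eta>0$ there is a finite $F$ on which $x$ lives such that
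$$p(Sx)\le\ell^{1/s}(p(x)+\eta)\quad\text{for all }\ell\text{ and all }(F,\ell)\text{-operators }S.$$
Every larger finite $F$ then works too. An $s$-stable seminorm is $s'$-stable for $1\le s'\le s$.

2) A sequence $\bar p=\langle p_j:1\le j<\omega\rangle$ of seminorms is *acceptable* if each $p_j$ is bimonotone and $j$-stable, and
$$p_j(x)\le p^0_j(x):=\sum_{k\ge N_j}\|x(k)\|_{(k)}.$$
We always put $p_\omega(x)=\max_k\|x(k)\|_{(k)}$.

3) A *candidate* is a finite sequence $\langle(j_i,x_i,F_i):i<q\rangle$ such that:

- the $j_i$ are positive integers, called its *weights*;
- $x_0<x_1<\dots$ are vectors with rational entries, and $x_i$ lives on the finite set $F_i$;
- $\bar F_i\subseteq F_{i+1}$ when $i+1<q$.

Two candidates of length $q>0$ have the same *type* if they have the same weights, and some embedding of $\bar F_{q-1}$ onto $\bar F'_{q-1}$ carries each $x_i,F_i$ to $x_i',F_i'$. The empty candidate has its own type.

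There are countably many types. Fix an injection $\sigma$ from the types into $\omega\setminus2$ whose value at each type exceeds all the weights in that type.

**3.3 Definition.** Let $\bar p$ be acceptable, and let $1\le s<\omega$.

1) A candidate $\langle(j_i,x_i,F_i):i\le q\rangle$ is *special* if for each $i\le q$:

- (a) $j_i$ is the value of $\sigma$ at the type of the first $i$ terms;
- (b) for every $\ell$ and every $(F_i,\ell)$-operator $S$,
$$p_{j_i}(Sx_i)\le\ell^{1/j_i},\qquad p_w(Sx_i)\le\ell^{1/w}/m_{j_i}\quad\text{for }j_i<w\le\omega.$$

2) An *$s$-sum from $j$* is a vector
$$v=\ell^{-1/s}ES(x_{i_0}+\dots+x_q),$$
where $\langle(j_i,x_i,F_i):i\le q\rangle$ is special, $i_0\le q$, $j_{i_0}=j$, and $S$ is an $(F_q,\ell)$-operator.

3) Define the seminorms
$$|x|_s=\sup_{s<w\le\omega}p_w(x),\qquad b_s(x)=\frac1s\sup_{E_1<\dots<E_s}\sum_{l=1}^s|E_lx|_s,$$
$$a_s(x)=\inf\Big\{b_s(y)+\sum_e|\lambda_e|\Big(\frac1s+\frac2{m_{j(e)}}\Big)\Big\}.$$
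The infimum is over all finite decompositions $x=y+\sum_e\lambda_ev_e$ in which $v_e$ is an $s$-sum from $j(e)$.

4) Let
$$\Phi(\bar p)_j(x)=\frac1{m_j}\sup\Big\{\sum_{k=1}^{N_j}a_{\min E_k}(E_kx):E_1<\dots<E_{N_j},\ \min E_1\ge N_j\Big\}.$$

Clearly $a_s\le b_s\le|\cdot|_s$. If $s\le s'$, then every $s$-sum from $j$ is an $s'$-sum from $j$ (replace $\ell$ by $\ell^{s'/s}$). Also $b_{s'}\le b_s$, and hence $a_{s'}\le a_s$.

**3.4 Claim.** *There is an acceptable $\bar p$ with $\Phi(\bar p)=\bar p$.*

*Proof.* First, $\Phi$ is monotone. Decreasing $\bar p$ decreases $b_s$ and enlarges the family of special candidates, since 3.3(1)(b) consists of upper bounds. So it decreases $a_s$.

Second, $\Phi(\bar p)$ is acceptable when $\bar p$ is. Bimonotonicity passes to $b_s$. It passes to $a_s$ because $Ev$ is an $s$-sum from $j$ whenever $v$ is. The bound by $p_j^0$ follows from $a_s(x)\le\sum_k\|x(k)\|_{(k)}$.

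For stability, fix $x$. If $N_w>\max x$ and $w<\omega$, then $p_w(Sx)=0$ for all $S$. So only finitely many $w$, and finitely many vectors $Ex$, matter in $|\cdot|_s$ and $b_s$. Hence these seminorms are $s$-stable.

For $a_s$, take a nearly optimal decomposition $x=y+\sum_e\lambda_ev_e$. Choose $F$ large enough to witness the stability of $b_s$ at $y$, and to include the ranges of all embeddings used in the $v_e$. For an $(F,\ell)$-operator $S$, the vector $\ell^{-1/s}Sv_e$ is again an $s$-sum from $j(e)$. Applying $S$ to the decomposition shows that $a_s$ is $s$-stable.

In $\Phi(\bar p)_j(Sx)$ only finitely many pairs $(\min E_k,E_kx)$ contribute, and $\min E_k\ge j$. So $\Phi(\bar p)_j$ is $j$-stable.

Third, $\bar p^0$ is the largest acceptable sequence, and the pointwise infimum of a decreasing chain of acceptable sequences is acceptable. Iterate $\Phi$ transfinitely from $\bar p^0$, taking infima at limits. The iterates decrease, so they are eventually constant. $\square_{3.4}$

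From now on $\bar p$ is such a fixed point. Write $\|x\|_w=p_w(x)$ and $\|x\|=\max_{1\le w\le\omega}\|x\|_w$. Let $Z$ be the completion of $V$ in this bimonotone norm.

**3.5 Observation.** 1) If $s\le w<j<\omega$ and $v$ is an $s$-sum from $j$, then $\|v\|_w\le2/m_w$.

2) If $\langle(j_i,x_i,F_i):i\le q\rangle$ is special, then $\|x_0+\dots+x_q\|\le2$.

*Proof.* 1) If $\min E\ge N_w$, then $Ev$ is a $(\min E)$-sum from $j$. So $a_{\min E}(Ev)\le1/N_w+2/m_j\le2/N_w$. Now use $\bar p=\Phi(\bar p)$.

2) Use the identity as $S$. For $w<\omega$, the terms with $j_i<w$ contribute at most $1/2$ to $\|\cdot\|_w$. A term with $j_i=w$ contributes at most $1$. The remaining terms together contribute at most $1/2$, by (1). For $w=\omega$ the bound is clear. $\square_{3.5}$

## §4 No block subspace is reflexive

**4.1 Definition.** A normalized block sequence $\langle y_i:i<\omega\rangle$ is *thin* if $\lim_s\limsup_ia_s(y_i)=0$.

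**4.2 Claim.** *For every normalized block sequence $\langle z_i\rangle$ there is a thin sequence, each term of which is a convex combination of the $z_i$ multiplied by a number $\ge1$.*

*Proof.* We may assume that $\langle z_i\rangle$ is not thin. So for some $\delta>0$ we have $\limsup_ia_s(z_i)>\delta$ for all $s$. We use James's blocking argument.

Fix $M\ge2$. For large $j$ there is $h$ with $2^h>m_j/\delta$ and $M^h\le N_j$. Successively choose $M^h$ terms $z_{i_k}$, as far out as we like, and consecutive intervals $E_k\supseteq\operatorname{ran}z_{i_k}$, with $\min E_1=N_j$ and $a_{\min E_k}(z_{i_k})>\delta$. This is possible since $\min E_k$ is fixed before $i_k$ is. The average of these terms has norm at least $\delta/m_j>2^{-h}$.

For $l\le h$, divide the terms into consecutive groups of size $M^l$, and let $\beta_l$ be the largest norm of the average of a group. As $\beta_0=1$ and $\beta_h>2^{-h}$, some $l<h$ has $\beta_{l+1}>\beta_l/2$. Normalizing a suitable average gives a unit vector $y=\frac1M(y^1+\dots+y^M)$, with $y^1<\dots<y^M$ and $\|y^e\|\le2$.

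For $E_1<\dots<E_s$ there are at most $M+s$ pairs $(l,e)$ with $E_ly^e\ne0$. So $a_s(y)\le b_s(y)\le2/s+2/M$ for all $s$. Take successive such vectors with $M\to\infty$. $\square_{4.2}$

In 4.3–4.5 let $\langle y_i\rangle$ be thin. Passing to a subsequence, we assume that $\min y_0\ge1$ and

$\otimes$ $\quad a_{\min y_i}(y_{i'})\le2^{-i}/\max y_{i-1}$ whenever $1\le i\le i'$.

Further subsequences inherit $\otimes$.

**4.3 Claim.** *Let $1\le i_1<\dots<i_t$ with $t\le2^{i_1}$, and let $z=\sum_l\pm y_{i_l}$. Then $\|z\|\le2$, and $\|z\|_w\le3/m_w$ whenever $w<\omega$ and $N_w\le\max y_{i_1-1}$.*

*Proof.* Let $z'$ be the part of $z$ from the $l$-th term on, and suppose $N_w\le\max y_{i_l-1}$. Among intervals $E_1<\dots<E_{N_w}$, at most one meets $\operatorname{ran}z'$ and starts before $\min z'$. For it, $a_{\min E_k}(E_kz')\le\|z\|$. Each of the others gives at most $a_{\min z'}(z')\le t2^{-i_l}/N_w\le1/N_w$, by $\otimes$. Hence

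$(*)$ $\quad\|z'\|_w\le(\|z\|+1)/m_w$.

Now let $w<\omega$ be arbitrary. The terms with $\max y_{i_l}<N_w$ contribute nothing to $\|z\|_w$. The next term contributes at most $1$, and $(*)$ applies to the rest. Also $\|z\|_\omega\le1$. So $\|z\|\le1+(\|z\|+1)/4$, whence $\|z\|\le2$. The second assertion is $(*)$ with $z'=z$. $\square_{4.3}$

Choose $w_i\le\omega$ with $\|y_i\|_{w_i}=1$. By 4.3 with $t=1$, each finite value occurs only finitely often.

Write $w\prec w'$ if $w$ occurs before $w'$ among the weights of some special candidate. As $\sigma$ is injective, $w$ then occurs before $w'$ in *every* special candidate having the weight $w'$. By Ramsey's theorem we may pass to a subsequence satisfying one of the following:

- (A) no special candidate has more than one of the $w_i$ among its weights, and the $w_i$ are all equal to $\omega$ or are finite and strictly increasing;
- (B) $w_i\prec w_{i'}$ for all $i<i'$.

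**4.4 Lemma.** *For every $s\ge1$ there is $t$ such that, for all large $i$, there are signs $\varepsilon_l$ with*
$$a_s\Big(\sum_{l=i+1}^{i+t}\varepsilon_ly_l\Big)\ge1.$$

*Proof.* Let $L=(2s)^{2s}$ and $\delta=1/(4sL)$. Take $t_0$ from 2.7 for $\delta^4$, and let $t=8st_0$. Let $i$ be so large that $w_l\ge2s$ for $l>i$. From now on $l$ ranges over $(i,i+t]$. Divide this interval into $8s$ consecutive *groups* of size $t_0$.

Put $E_l=\operatorname{ran}y_l$. By Hahn–Banach choose linear functionals $g_l$ on $V$ with $g_l(y_l)=1$ and $|g_l(x)|\le\|E_lx\|_{w_l}$.

*Stage A: the choice of signs.* In case (A) the signs are arbitrary. In case (B) fix a group $G$ with last element $l_G$, and fix a special candidate having the weight $w_{l_G+1}$. For $l\in G$ it has a term $(w_l,x^*_l,F^*_l)$. Put $F^*=F^*_{l_G}$. We can choose $\langle\varepsilon_l:l\in G\rangle$ so that

$(*)_1$ $\quad\big|\sum_{l\in G}\varepsilon_lg_l(\pi x^*_l)\big|\le\delta t_0$ for every embedding $\pi$ of $\overline{F^*}$.

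[Why? Otherwise for each choice $\varepsilon$ of signs there are $\pi_\varepsilon$ and $\eta_\varepsilon=\pm1$ with $\eta_\varepsilon\sum_{l\in G}\varepsilon_lg_l(\pi_\varepsilon x_l^*)>\delta t_0$. Form the operators $M_l$ on $\ell_2(F^*)$ as in 2.7. Averaging over $\varepsilon$ gives $\sum_{l\in G}g_l(M_lx_l^*)>\delta t_0$.

Let $\lambda_l=\|M_l\|^{1/2}\le1$. The operator $M_l$ has norm at most $1$ in $\ell_\infty$, so by Riesz–Thorin it has norm at most $\lambda_l$ in $\ell_4$. If $\lambda_l>0$, then $M_l/\lambda_l$ restricts to an $(F_l^*,1/\lambda_l)$-operator. By 3.3(1)(b),
$$\|M_lx^*_l\|_{w_l}\le\lambda_l^{1-1/w_l}\le\|M_l\|^{1/4}.$$
This also holds if $\lambda_l=0$. By concavity and 2.7,
$$\sum_{l\in G}g_l(M_lx_l^*)\le t_0\Big(\frac1{t_0}\sum_{l\in G}\|M_l\|\Big)^{1/4}\le\delta t_0,$$
a contradiction.]

Let $\alpha=\frac1t\sum_l\varepsilon_lg_l$. Then $\alpha(\sum_l\varepsilon_ly_l)=1$. Since $t\ge s$ and $w_l>s$, we have $|\alpha|\le b_s$. So it suffices to prove

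$(*)_2$ $\quad|\alpha(v)|\le1/s+2/m_j$ for every $s$-sum $v$ from $j$,

as then $|\alpha|\le a_s$.

*Stage B: unequal weights.* Let $v=\ell^{-1/s}ES(x_{i_0}+\dots+x_q)$ be as in 3.3(2). For each $l$ split $g_l(v)$ according to the weights of the terms.

- The terms of weight less than $w_l$ contribute at most $\sum_{j'\ge j}1/m_{j'}\le2/m_j$, by 3.3(1)(b).
- The terms of weight greater than $w_l$, if there are any, together contribute at most $2/m_{w_l}\le1/(2s)$, by 3.5(1).
- Let $h_l$ be the contribution of the term of weight $w_l$, or $0$ if there is none. By 3.3(1)(b), $|h_l|\le\ell^{1/w_l-1/s}\le\ell^{-1/(2s)}\le1$.

So $(*)_2$ follows from

$(*)_3$ $\quad\big|\frac1t\sum_l\varepsilon_lh_l\big|\le1/(2s)$.

*Stage C: equal weights.* If $\ell\ge L$, then every $|h_l|\le1/(2s)$. In case (A) at most one $h_l$ is nonzero, and $t\ge2s$. So assume $\ell<L$ and case (B).

Let $I$ be the set of $l$ such that one of $x_{i_0},\dots,x_q$ has weight $w_l$ and range meeting $E$. By (B), $I$ is an interval, and $h_l=0$ outside $I$. Call a group *inner* if it is included in $I\setminus\{\min I,\max I\}$. At most two groups meet $I$ without being inner, and they contribute at most $2t_0$ to $\sum_l\varepsilon_lh_l$.

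Let $G$ be inner. The terms with weights $w_l$, $l\in G$, are left unchanged by $E$. Also our special candidate has the weight $w_{l_G+1}$. Its part before this weight has the same type as the corresponding part of the candidate fixed for $G$ in Stage A. So there is an embedding $\tau:\overline{F^*}\to F_q$ which, for each $l\in G$, sends $x_l^*$ to our term of weight $w_l$.

Write $S=\sum_ec_e\pi_e$, and apply $(*)_1$ to each $\pi_e\tau$:
$$\Big|\sum_{l\in G}\varepsilon_lh_l\Big|\le\sum_e|c_e|\,\Big|\sum_{l\in G}\varepsilon_lg_l(\pi_e\tau x_l^*)\Big|\le L\delta t_0=\frac{t_0}{4s}.$$
Thus the left side of $(*)_3$ is at most $1/(4s)+2t_0/t=1/(2s)$. $\square_{4.4}$

**4.5 Claim.** *For every $j\ge1$ there is a finite sum $z$ of distinct vectors $\pm y_i$, with $\min z$ as large as we like, such that $x=\frac{m_j}{4N_j}z$ satisfies*
$$\frac14\le\|x\|_j\le\frac34,\qquad\|x\|_w\le\frac3{4m_j}\quad\text{for }j<w\le\omega.$$

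*Proof.* Choose $z_1<\dots<z_{N_j}$ successively by 4.4, each so far out that 4.3 applies to it. We ask that $\min z_1\ge N_j$ and $a_{\min E_k}(z_k)\ge1$, where $E_1=[N_j,\max z_1]$ and $E_k=(\max z_{k-1},\max z_k]$ for $k>1$. Let $z=\sum_kz_k$. Then $\|z\|_j\ge N_j/m_j$.

Let $j<w<\omega$. The $z_k$ with $\max z_k<N_w$ contribute nothing to $\|z\|_w$. The next one contributes at most $2$, and each later one at most $3/m_w$. Hence $\|z\|_w\le2+3N_j/m_{j+1}\le3$. Also $\|z\|_\omega\le1$.

Thus $|z|_j\le3$, and so $\|z\|_j\le3N_j/m_j$ by 3.3(4). Finally, $m_j/N_j\le1/m_j$. $\square_{4.5}$

**4.6 Conclusion.** *Let $\langle z_i\rangle$ be a normalized block sequence, and let $Y$ be its closed span in $Z$. Then:*

- *(a) $\langle z_i\rangle$ is weakly null;*
- *(b) $Y$ embeds neither into $\ell_1$ nor into $c_0$;*
- *(c) $Y$ is not reflexive.*

*Proof.* (a) By 4.3 every thin sequence is weakly null. If some functional were $\ge\delta>0$ on infinitely many $z_i$, then by 4.2 it would be $\ge\delta$ on a thin sequence.

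(b) For $\ell_1$ use (a) and the Schur property. If $Y$ embeds into $c_0$, then a thin sequence in $Y$, being weakly null, has a subsequence equivalent to the basis of $c_0$. This subsequence is thin. By 4.5 it has $\pm1$ sums of norm at least $N_j/m_j$ for every $j$, a contradiction.

(c) We choose triples $(j_i,x_i',F_i)$ and vectors $x_i\in Y\cap V$ by induction on $i$, so that every initial segment of the sequence of triples is special.

At stage $i$ let $j=j_i$ be dictated by $\sigma$. By 4.2 and 4.5 choose $x_i\in Y\cap V$ as in 4.5, lying beyond the previous vectors. Choose a rational $x_i'$ with the same support and $\|x_i-x_i'\|\le1/(8m_j)$. Then
$$\|x_i'\|_j\le7/8,\qquad\|x_i'\|_w\le7/(8m_j)\quad\text{for }j<w\le\omega.$$
Only finitely many $w<\omega$ have $N_w\le\max x_i'$. So by stability 3.3(1)(b) holds for every large enough finite $F_i$. Choose such an $F_i$, including $\bar F_{i-1}$ if $i>0$.

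By 3.5(2), $\|x_0+\dots+x_q\|\le3$ for all $q$, while $\|x_i\|\ge1/4$. So the basic sequence $\langle x_i\rangle$ in $Y$ is not boundedly complete. Hence $Y$ is not reflexive. $\square_{4.6}$

## §5 The space, and the bound $\aleph_\omega$

The space $Z$ has a Schauder decomposition whose $k$-th component is $\ell_4(\kappa)$ with the equivalent norm $\|\cdot\|_{(k)}$. These components are reflexive, so we must pass to a subspace which avoids them.

**5.1 Definition.** For $u\in\ell_2(\kappa)$ let $\Delta u=\langle u,u,u,\dots\rangle$. As $\|u\|_{(k)}\le2^{-k}\|u\|_{\ell_2}$, this defines an operator $\Delta:\ell_2(\kappa)\to Z$ of norm at most $2$. Let $X$ be the closure of its range. All the components of a vector $y\in X$ are equal to one element $Jy$ of $\ell_4(\kappa)$.

**5.2 Claim.** *Every subspace of $X$ contains a sequence equivalent to a normalized block sequence of $Z$.*

*Proof.* Let $u\in\ell_4(\kappa)$ satisfy $\|u\|_{\ell_4}=1$ and $\|u\|_{\ell_\infty}\le4^{-k}$. The coordinatewise cube $u^3$ has $\ell_2$-norm at most $4^{-k}$ and $\ell_{4/3}$-norm $1$. Hence $|\langle u^3,u'\rangle|\le2^{-k}\|u'\|_{(k)}$ for all $u'$. Taking $u'=u$ gives $\|u\|_{(k)}\ge2^k$.

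Every subspace of $\ell_4(\kappa)$ contains such a $u$ for every $k$, because $c_0(\kappa)$ has no reflexive subspace. Since $\|y\|\ge\|Jy\|_{(k)}$ for all $k$, the operator $J$ is bounded below on no subspace of $X$.

So every subspace of $X$ has unit vectors $y_i$ with $Jy_i\to0$. Each fixed component of $y_i$ then tends to $0$. By the gliding hump argument, a subsequence is equivalent to a normalized block sequence in $V$. $\square_{5.2}$

*Proof of 1.1.* The images under $\Delta$ of the unit vectors span a dense subspace of $X$ and have mutual distances at least $1$. So $X$ has density $\aleph_n$. Clauses (b) and (c) follow from 5.2 and 4.6.

It remains to see that $X$ is Asplund. A separable subspace of $Z$ lies in the closure of the vectors living on some countable set. That closure has a decomposition into separable reflexive spaces, and the decomposition is shrinking by 4.6(a). So its dual is separable. $\square_{1.1}$

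**5.3 Conclusion.** *1) ZFC proves that James's alternative fails for some WCG space of each infinite density less than $\aleph_\omega$. In particular, under CH it fails at densities above the continuum.*

*2) If a measurable cardinal is consistent, then consistently the densities of the WCG counterexamples are exactly the infinite cardinals less than $\aleph_\omega$.*

*3) If infinitely many strongly compact cardinals are consistent, the same holds for arbitrary Banach spaces.*

*Proof.* Part (1) is 1.1. In [DLT] it is proved, relative to one measurable cardinal, that consistently every WCG space of density at least $\aleph_\omega$ contains an unconditional basic sequence. The same is proved there for all Banach spaces, relative to infinitely many strongly compact cardinals. Combine these results with James's theorem and (1). $\square_{5.3}$

**5.4 Discussion.** So, relative to these large cardinals, 1.1 gives all the densities obtainable in ZFC. It does not determine the bound in each particular model. The only property of $\kappa$ used in §3–§5 is 2.7, whose proof needs a fixed finite bound on the size of free sets.

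**5.5 Question.** Suppose some algebra on $\kappa$ with countably many operations has no infinite free subset. Is there a WCG space of density $\kappa$ containing neither $c_0$, nor $\ell_1$, nor a reflexive subspace?
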